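\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\VV}{\mathfrak{V}}
\newcommand{\WW}{\mathfrak{W}}
\newcommand{\UU}{\mathfrak{U}}

\begin{document}

\title[The Specht problem for differential Lie algebras]{The Specht problem for differential Lie algebras via the oscillator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

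\subjclass[2020]{17B01, 17B30, 17B40, 17C05, 16R50, 08B05}
\keywords{Specht problem, finite basis, differential identity, Lie algebra, oscillator algebra, limit variety, Jordan algebra}

\begin{abstract}
In characteristic zero, the identities of a finite-dimensional Lie algebra have a finite basis by a theorem of Iltyakov. We show that this fails when one derivation is added to the signature: the four-dimensional oscillator algebra, with a square-zero inner derivation, has no finite basis of differential identities. All proper subvarieties of the variety that it generates are finitely based. The same algebra decides the problem for the two classical families of Specht varieties of Lie algebras. Let $\VV$ be a variety that is nilpotent-by-abelian, or is generated by a finitely generated Lie algebra with a PI multiplication algebra. Then all Lie algebras in $\VV$, with all their derivations, have finite bases of differential identities if and only if the oscillator algebra does not lie in $\VV$. For a variety generated by a finite-dimensional algebra, this becomes an explicit condition on roots. The Specht problem is also solved in the negative for Jordan algebras with a derivation.
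\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The problem of Specht~\cite{Sp} asks whether the identities of an algebra are consequences of finitely many of them. In characteristic zero, it was solved affirmatively by Kemer~\cite{Ke} for associative algebras, by Vais and Zelmanov~\cite{VZ} for finitely generated Jordan algebras, and by Dotsenko, Ismailov and Umirbaev~\cite{DIU} for Novikov algebras. For Lie algebras there are counterexamples in every positive characteristic, due to Vaughan-Lee~\cite{VL} and Drensky~\cite{D1}, while the case of characteristic zero is open; see the surveys~\cite{D2,D3}. Two classical theorems give a positive answer for large classes. That of Krasil'nikov~\cite{Kr}, extending~\cite{BV}, covers Lie algebras with a nilpotent derived algebra. That of Iltyakov~\cite{Il} covers finitely generated Lie algebras whose multiplication algebra satisfies a polynomial identity, and hence all finite-dimensional ones.

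The same problem arises when linear operators are taken as part of the structure. Kemer's theorem extends to associative PI algebras with a grading by a finite group~\cite{AB} or an action of a finite-dimensional semisimple Hopf algebra~\cite{Ka}. A grading by an infinite group brings infinitely many sorts of variables, and then a finite basis need not exist~\cite{FKK}. When the operator is a derivation, the signature stays finite, and one obtains the differential identities that originate in the work of Kharchenko~\cite{Kh}. Their growth has been studied for both associative and Lie algebras~\cite{GK}, and finite bases have been computed for particular associative algebras, for example in~\cite{GR}. To our knowledge, it has not been decided whether the differential identities of Lie algebras, even of finite-dimensional ones, are finitely based in characteristic zero.

In this paper we answer this question in the negative, and determine exactly how much of the theorems of Krasil'nikov and Iltyakov survives the addition of a derivation. Both answers are given by the oscillator algebra $O$. It has a basis $h,e_+,e_-,z$, and its nonzero brackets are
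\begin{equation}\label{eq:osc}
[e_+,h]=e_+,\qquad [e_-,h]=-e_-,\qquad [e_+,e_-]=z.
\end{equation}

We first prove that $O$, with the derivation $\ad(e_+)$, has no finite basis of differential identities (Theorem~\ref{thm:nfb}). The one-variable identities
\begin{equation}\label{eq:fn}
f_n(x):=\big[[Dx,\underbrace{x,\ldots,x}_{2n-1}],Dx\big]=0,\qquad n\geq 1,
\end{equation}
hold in this algebra, and none of them follows from its multilinear identities of the other degrees. As a consequence, the Borel subalgebra of any split simple Lie algebra of rank at least two has an inner derivation with no finite basis of identities (Example~\ref{ex:borel}). The example $(O,\ad(e_+))$ is minimal in two senses. No solvable algebra of smaller dimension has the same property (Example~\ref{ex:family}). Moreover, it generates a limit variety: every proper subvariety is finitely based (Theorem~\ref{thm:limit}).

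We next show that $O$ is the only obstruction. Let $\VV$ be a variety of Lie algebras covered by the theorem of Krasil'nikov or by that of Iltyakov. Then we have the equivalences (Theorem~\ref{thm:main})
\begin{equation}\label{eq:diagram}
\xymatrix@C=1.2cm{
\txt{all differential Lie algebras\\ with underlying algebra in $\VV$\\ are finitely based} \ar@{<->}[r] &
\txt{the finite-dimensional\\ ones are\\ finitely based} \ar@{<->}[r] & O\notin\VV .}
\end{equation}
When $\VV$ is generated by a finite-dimensional Lie algebra, the last condition can be read off from its root space decomposition (Proposition~\ref{pro:roots}). The results carry over to an automorphism in place of the derivation (Remark~\ref{rk:other}). We also give an infinite independent system of differential identities for Jordan algebras (Theorem~\ref{thm:jordan}). Nothing here decides the Specht problem for Lie or Jordan algebras without operators.

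The negative results have three precedents. The identities~\eqref{eq:fn} have the shape of those in Vaughan-Lee's centre-by-metabelian example in characteristic two~\cite{VL}. They play the part of the squares in the classical differential ideal generated by $y^2,(y')^2,(y'')^2,\ldots$, which is not finitely generated; see~\cite{Ri}. Finally, Bryant~\cite{Bry} showed that naming one element can destroy the finite basis property of a finite group. The positive results use the method of well-quasi-orders, which goes back to Higman~\cite{Hi} and Cohen~\cite{Co}.

The paper is organized as follows. In Section~\ref{s:neg}, we construct a family of Lie algebras with an inner derivation and compare their identities with those of $O$. This gives the algebras without a finite basis. In Section~\ref{s:pos}, we characterize the varieties that do not contain $O$ by an identity, and deduce a chain condition from it. We then establish Diagram~\eqref{eq:diagram} and the minimality of our example. Section~\ref{s:jordan} treats Jordan algebras.

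\smallskip
\noindent
{\bf Notations.}
All algebras are over a field $\bfk$ of characteristic zero, and may be infinite-dimensional. Long brackets are left normed, so that $[a,y_1,\ldots,y_k]=[[a,y_1,\ldots,y_{k-1}],y_k]$. We abbreviate this to $[a,y^k]$ when all $y_i$ equal $y$, with $[a,y^0]=a$. We put $\ad(v)u=[v,u]$. For a Lie algebra $N$, we write $N^1=N$ and $N^{j+1}=[N^j,N]$. The variety generated by an algebra $L$ is denoted by $\var(L)$.

\section{Algebras without a finite basis via the oscillator algebra}\label{s:neg}

In this section, we construct finite-dimensional Lie algebras $T_n$ with a derivation that satisfy all multilinear identities of $(O,\ad(e_+))$, except in degree $2n+1$. They show that the identities $f_n$ are independent.

\subsection{Differential identities}

Recall that a {\bf differential Lie algebra} is a pair $(L,D)$, where $L$ is a Lie algebra and $D$ is a derivation of $L$. The free differential Lie algebra on $x_1,x_2,\ldots$ is the free Lie algebra on the symbols $D^kx_i$, $k\geq0$. Its elements are called {\bf differential polynomials}, and those that do not involve $D$ are called {\bf ordinary}. Each symbol $D^kx_i$ is given degree one in $x_i$. The terms homogeneous and multilinear refer to this grading.

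\begin{defi}
An {\bf identity} of $(L,D)$ is a differential polynomial that vanishes on $L$. A variety of differential Lie algebras is {\bf finitely based} if it can be defined by finitely many identities, and $(L,D)$ is finitely based if $\var(L,D)$ is. A variety is {\bf Specht} if all its subvarieties, itself included, are finitely based. It is a {\bf limit variety} if it is not finitely based but all its proper subvarieties are.

For a variety $\VV$ of Lie algebras, let $\VV^D$ be the variety of all pairs $(L,D)$ with $L\in\VV$.
\end{defi}

Subvarieties of a variety correspond to the {\bf $T$-ideals} of its free algebra $F$ on $x_1,x_2,\ldots$. These are the $D$-stable ideals that are preserved by all endomorphisms of $(F,D)$. Hence a finitely based variety is Specht if and only if the $T$-ideals of $F$ satisfy the ascending chain condition. Since $\bfk$ has characteristic zero, polarization replaces any identity by an equivalent finite set of multilinear identities.

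\subsection{Oscillator algebras with an inner derivation}

\begin{defi}
Let $A$ be a vector space with a skew-symmetric bilinear form $\omega$. Let $v\in A$, and let $t:A\to A$ be a linear map with
\begin{equation}\label{eq:skew}
\omega(tp,q)=-\omega(p,tq),\qquad p,q\in A.
\end{equation}
Define $\mathcal{L}(A,\omega,t,v)$ to be the space $\bfk h\oplus A\oplus\bfk z$, where $z$ is central and
\[
[p,h]=tp,\qquad [p,q]=\omega(p,q)z,\qquad p,q\in A,
\]
together with the derivation $D=\ad(v)$.
\end{defi}

The Jacobi identity for this bracket is exactly Eq.~\eqref{eq:skew}.

\begin{ex}\label{ex:data}
\begin{enumerate}
\item Take $A=\bfk e_+\oplus\bfk e_-$, with $\omega(e_+,e_-)=1$, $te_\pm=\pm e_\pm$ and $v=e_+$. We obtain $(O,\ad(e_+))$. Here $D^2=0$, and $\omega(t^mv,v)=0$ for all $m$.
\item For $n\geq1$, take $A=\bfk[t]/(t^{2n+2})$, with the operator of multiplication by $t$ and with $v=1$. Let $\omega(p,q)$ be the coefficient of $t^{2n+1}$ in $p(t)q(-t)$. This form is skew-symmetric because $2n+1$ is odd, and it satisfies Eq.~\eqref{eq:skew}. Denote the resulting differential Lie algebra by $T_n$. Here
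\begin{equation}\label{eq:moments}
\omega(t^mv,v)=\begin{cases}1,& m=2n+1,\\ 0,&\text{otherwise}.\end{cases}
\end{equation}
Again $D^2=0$, since $D^2h=\omega(v,tv)z=0$ and $D(A)\subseteq\bfk z$.
\end{enumerate}
\end{ex}

The values of a multilinear polynomial on these algebras have a form that does not depend on the algebra.

\begin{lem}\label{lem:eval}
Let $g$ be a multilinear differential polynomial of degree $m\geq2$, and let $S$ be a set of its variables. There are scalars $\alpha_S,\beta_S$ with the following property. In any $\mathcal{L}(A,\omega,t,v)$, replace the variables in $S$, in order, by $p,q,\ldots\in A$, and replace the other variables by $h$. Then the value of $g$ is
\[
\begin{array}{ll}
\alpha_S\,t^mv+\beta_S\,\omega(t^mv,v)z & \text{if } |S|=0,\\[2pt]
\alpha_S\,t^{m-1}p+\beta_S\,\omega(t^{m-1}p,v)z & \text{if } |S|=1,\\[2pt]
\alpha_S\,\omega(t^{m-2}p,q)z & \text{if } |S|=2,\\[2pt]
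0 & \text{if } |S|\geq3.
\end{array}
\]
If $g$ is ordinary, then we can take $\beta_\emptyset=0$.
\end{lem}

\begin{proof}
Since $D=\ad(v)$, each monomial of $g$ becomes a Lie monomial in $k=m-|S|$ letters $h$ and some letters from $A$. The latter are the values of the variables in $S$, together with one copy of $v$ for each occurrence of $D$.

If there is no letter from $A$, then the monomial vanishes, because $m\geq2$. If there is one, say $a$, then its value is $\epsilon\,t^ka$. If there are two, say $a$ and $b$, then its value is $\epsilon\,\omega(t^ka,b)z$ by Eq.~\eqref{eq:skew}. In both cases $\epsilon\in\{0,\pm1\}$ depends only on the monomial and on $S$. If there are three or more, then the monomial vanishes, because $A\oplus\bfk z$ is a nilpotent ideal of class at most two. Summing over the monomials of $g$ gives the formulas. The term with $\beta_\emptyset$ comes from the monomials with two occurrences of $D$.
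\end{proof}

\begin{pro}\label{pro:Tn}
Let $g$ be a multilinear identity of $(O,\ad(e_+))$ of degree $m$, and let $n\geq1$. If $m\neq2n+1$, or if $g$ is ordinary, then $g$ is an identity of $T_n$.
\end{pro}

\begin{proof}
If $m=1$, then $g$ is a combination of the $D^kx_1$ with $k\geq2$, and so it vanishes on $T_n$.

Let $m\geq2$. Then $g$ vanishes whenever a variable is replaced by $z$. By multilinearity, it remains to consider the substitutions in Lemma~\ref{lem:eval}. Make them first in $O$. For $S=\emptyset$ we get $\alpha_S=0$. For $|S|=1$, the choice $p=e_-$ gives $\alpha_S=\beta_S=0$. For $|S|=2$, the choice $p=e_+$, $q=e_-$ gives $\alpha_S=0$.

Thus the only value in $T_n$ that may be nonzero is $\beta_\emptyset\,\omega(t^mv,v)z$. It vanishes for $m\neq2n+1$ by Eq.~\eqref{eq:moments}, and for ordinary $g$ by the last statement of Lemma~\ref{lem:eval}.
\end{proof}

\begin{pro}\label{pro:fn}
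All the polynomials $f_n$ in Eq.~\eqref{eq:fn} are identities of $(O,\ad(e_+))$. The polynomial $f_n$ is an identity of $T_{n'}$ if and only if $n\neq n'$.
\end{pro}

\begin{proof}
Let $x=\lambda h+p+\mu z\in\mathcal{L}(A,\omega,t,v)$. Modulo $\bfk z$, we have $[Dx,x^k]\equiv\lambda^{k+1}t^{k+1}v$ for all $k\geq0$. Therefore
\[
f_n(x)=\lambda^{2n+1}\omega(t^{2n}v,tv)z=-\lambda^{2n+1}\omega(t^{2n+1}v,v)z.
\]
Both statements now follow from Example~\ref{ex:data}.
\end{proof}

\subsection{Finite-dimensional algebras without a finite basis}

\begin{thm}\label{thm:nfb}
Let $\WW$ be a variety of differential Lie algebras that contains $(O,\ad(e_+))$ and satisfies $f_n$ for infinitely many $n$. Then $\WW$ is not finitely based. In particular, $(O,\ad(e_+))$ has no finite basis of identities.
\end{thm}

\begin{proof}
Suppose that $\WW$ is finitely based. Then it is defined by multilinear identities of degree at most $d$, for some $d$. These are identities of $(O,\ad(e_+))$. Choose $n$ such that $2n+1>d$ and $f_n$ holds in $\WW$. By Proposition~\ref{pro:Tn}, we have $T_n\in\WW$. This contradicts Proposition~\ref{pro:fn}. The last statement follows because $(O,\ad(e_+))$ satisfies every $f_n$.
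\end{proof}

\begin{cor}\label{cor:continuum}
Let $\VV$ be a variety of Lie algebras that contains $O$. Then the identities $f_n$, $n\geq1$, are independent in $\VV^D$. Hence $\VV^D$ is not Specht and has at least continuum many subvarieties.
\end{cor}

\begin{proof}
By Proposition~\ref{pro:Tn}, all $T_n$ lie in $\VV^D$. Let $\Sigma$ be a set of positive integers. By Proposition~\ref{pro:fn}, the subvariety of $\VV^D$ defined by $\{f_n\mid n\in\Sigma\}$ contains $T_n$ if and only if $n\notin\Sigma$.
\end{proof}

\begin{cor}\label{cor:abelian}
Let $(L,D)$ contain $(O,\ad(e_+))$ as a differential subalgebra. If $D(L)$ lies in an abelian ideal of $L$, then $(L,D)$ is not finitely based.
\end{cor}

\begin{proof}
Both factors of the outer bracket in $f_n(x)$ lie in the abelian ideal. So Theorem~\ref{thm:nfb} applies to $\var(L,D)$.
\end{proof}

\begin{ex}\label{ex:borel}
Let $\mathfrak{b}$ be a Borel subalgebra of a split simple Lie algebra of rank at least two, with root vectors $e_\gamma$. Let $\theta$ be the highest root, and choose a simple root $\alpha$ such that $\beta=\theta-\alpha$ is a root. Take $h$ in the Cartan subalgebra with $\alpha(h)=1$ and $\beta(h)=-1$. Then $h$, $e_+=e_\beta$, $e_-=e_\alpha$ and $z=[e_\beta,e_\alpha]$ satisfy Eq.~\eqref{eq:osc}, and $z$ commutes with the other three. Moreover, $\ad(e_\beta)$ maps $\mathfrak{b}$ into the abelian ideal $\bfk e_\beta\oplus\bfk e_\theta$. By Corollary~\ref{cor:abelian}, $(\mathfrak{b},\ad(e_\beta))$ is not finitely based. In the same way, the Lie algebra of upper triangular $3\times3$ matrices, with the derivation $\ad(E_{12})$, is not finitely based.
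\end{ex}

\section{Finite bases via identities that fail in the oscillator algebra}\label{s:pos}

This section proves the converse of Corollary~\ref{cor:continuum} for the varieties of Krasil'nikov and Iltyakov. We begin with a chain condition for quotients of $T$-ideals. We then show that an identity which fails in $O$ makes this condition applicable to every layer of the free algebra. The same method shows that $(O,\ad(e_+))$ generates a limit variety.

\subsection{A chain condition for $T$-ideals}

For $r\geq1$, let $E_r(n)$ be the free $\bfk[\xi_1,\ldots,\xi_n]$-module with basis $\varepsilon_S$, where $S$ runs through the $r$-element subsets of $\{1,\ldots,n\}$. A strictly increasing map $\pi:\{1,\ldots,n\}\to\{1,\ldots,n'\}$ induces a map $E_r(n)\to E_r(n')$, by $\xi_i\mapsto\xi_{\pi(i)}$ and $\varepsilon_S\mapsto\varepsilon_{\pi(S)}$. Let $E$ be a finite direct sum of systems $E_r$. A {\bf subsystem} of $E$ is a family of submodules $H(n)\subseteq E(n)$ that is preserved by these maps.

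The following lemma is a case of the noetherianity theorem of Nagel and R\"omer~\cite{NR}. We include its short proof.

\begin{lem}\label{lem:higman}
The subsystems of $E$ satisfy the ascending chain condition.
\end{lem}

\begin{proof}
The chain condition passes to finite direct sums, so let $E=E_r$. Order the monomials $\xi^\alpha\varepsilon_S$ of $E_r(n)$ lexicographically, first by the increasing list of the elements of $S$ and then by $\alpha$. This is a well-order. It is preserved by multiplication by monomials and by the maps induced by $\pi$.

Given a strictly ascending chain $H_0\subset H_1\subset\cdots$, we can therefore choose monomials $u_j$, $j\geq1$, such that $u_j$ is a leading monomial of $H_j$ but not of $H_{j-1}$. For $i<j$, the monomial $u_j$ is then not a multiple of an image of $u_i$.

Encode $\xi^\alpha\varepsilon_S$ as the word $(\alpha_1,\delta_1)\cdots(\alpha_n,\delta_n)$, where $\delta_i=1$ for $i\in S$ and $\delta_i=0$ otherwise. Put $(a,\delta)\leq(a',\delta')$ when $a\leq a'$ and $\delta=\delta'$. By Higman's lemma~\cite{Hi}, there are $i<j$ such that the word of $u_i$ is dominated, letter by letter, by a subsequence of the word of $u_j$. Both words have exactly $r$ letters with $\delta=1$. Hence $u_j$ is a multiple of an image of $u_i$, a contradiction.
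\end{proof}

Let $F$ be the free algebra of a variety of differential Lie algebras. As a Lie algebra, it is generated by the elements $D^kx_i$, which we call its {\bf letters}. For a $T$-ideal $K$, let $K_{\leq d}$ be the span of its homogeneous elements of degree at most $d$.

\begin{pro}\label{pro:layer}
Let $K'\subseteq K$ be $T$-ideals of $F$. Suppose that, for some $d$,
\[
[K,[F,F]]\subseteq K'\qquad\text{and}\qquad K=K_{\leq d}+[K,F]+K'.
\]
Then the $T$-ideals between $K'$ and $K$ satisfy the ascending chain condition.
\end{pro}

\begin{proof}
By the second condition and induction on the degree, $K/K'$ is spanned by the elements $[a,y_1,\ldots,y_k]$, where $a\in K_{\leq d}$ and the $y_i$ are letters. By the first condition, the class of such an element does not depend on the order of the $y_i$.

Let $M(n)$ be the part of $K/K'$ that is multilinear in $x_1,\ldots,x_n$. It is a finitely generated $\bfk[\xi_1,\ldots,\xi_n]$-module, where $\xi_i$ acts as the substitution $x_i\mapsto Dx_i$. Choose finitely many generators of each $M(r)$ with $r\leq d$. For such a generator $a$, define module maps $E_r(n)\to M(n)$ by
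\[
\varepsilon_S\longmapsto[a(x_{i_1},\ldots,x_{i_r}),x_{j_1},\ldots,x_{j_{n-r}}],
\]
where $S=\{i_1<\cdots<i_r\}$ and $\{j_1,\ldots,j_{n-r}\}$ is the complement of $S$. Their sum is a surjection $E(n)\to M(n)$ for every $n$, where $E$ is a finite direct sum of systems $E_r$.

Under these surjections, the map induced by $\pi$ corresponds to renaming the variables and bracketing with the missing ones. This operation and the $\xi_i$ preserve $T$-ideals. So a $T$-ideal $I$ between $K'$ and $K$ pulls back to a subsystem of $E$. The subsystem determines the multilinear elements of $I$, and hence $I$ itself. Now apply Lemma~\ref{lem:higman}.
\end{proof}

\begin{rmk}\label{rk:modular}
The lattice of $T$-ideals is modular. So the ascending chain condition holds in $F$ once it holds between any two consecutive terms of a finite series of $T$-ideals from $F$ to $0$.
\end{rmk}

\subsection{Varieties that do not contain the oscillator algebra}

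For a homogeneous polynomial $P(s_1,s_2)=\sum_{i=0}^mc_is_1^is_2^{m-i}$, define the ordinary Lie polynomial
\[
P[y,y';x]:=\sum_{i=0}^mc_i\big[[y,x^i],[y',x^{m-i}]\big].
\]

\begin{lem}\label{lem:P}
A variety $\VV$ of Lie algebras does not contain $O$ if and only if it satisfies an identity $P[y,y';x]=0$ with $P(1,-1)\neq0$.
\end{lem}

\begin{proof}
In $O$ we have $P[e_+,e_-;h]=P(1,-1)z$. This proves the ``if'' part.

Conversely, let $g$ be a multilinear identity of $\VV$ that has a nonzero value on some basis elements of $O$. If $g$ has degree one, then $\VV$ is trivial and we take $P=1$. Otherwise, no variable has the value $z$. Also, either one or two variables have values in $\{e_+,e_-\}$, and in the second case these values are different. Denote these variables by $y$, or by $y$ and $y'$, and put all the others equal to $x$.

In the first case, $g$ becomes $c\,[y,x^m]$ with $c\neq0$, and we take $P=s_1^m$. In the second case, let $y$ be the variable with the value $e_+$. The ideal generated by $y$ and $y'$ in the free Lie algebra on $x,y,y'$ is generated, as a Lie algebra, by the elements $[y,x^i]$ and $[y',x^i]$. Hence $g$ becomes $P[y,y';x]$ for some homogeneous $P$. Its value $P(1,-1)z$ is nonzero.
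\end{proof}

For a finite-dimensional algebra, this condition can be expressed through roots. Extending the field does not change the multilinear identities, so we may work over an algebraically closed field.

\begin{pro}\label{pro:roots}
Let $\g$ be a finite-dimensional Lie algebra over an algebraically closed field. Let $\g=\bigoplus_\lambda\g^\lambda$ be its decomposition into generalized weight spaces for a Cartan subalgebra $\h$. Then $O\notin\var(\g)$ if and only if the following condition holds:
\begin{equation}\label{eq:roots}
\text{if }\lambda,\mu\neq0\text{ and }[\g^\lambda,\g^\mu]\neq0,\text{ then }\mu=c\lambda\text{ for a scalar }c\neq-1.
\end{equation}
In particular, $O$ lies in the variety generated by any nonzero finite-dimensional semisimple Lie algebra.
\end{pro}

\begin{proof}
Let $R_x=-\ad(x)$. Then $P[y,y';x]$ is obtained by applying the operator
\[
P_x:=P(R_x\otimes\mathrm{id},\mathrm{id}\otimes R_x)
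\]
to $y\otimes y'$ and then taking the bracket. For $x\in\h$, this operator preserves $\g^\lambda\otimes\g^\mu$, and its only eigenvalue there is $P(-\lambda(x),-\mu(x))$.

Suppose that $O\notin\var(\g)$, and take $P$ as in Lemma~\ref{lem:P}. If the nonzero weights $\lambda$ and $\mu$ are linearly independent or opposite, then there is $x\in\h$ with $\lambda(x)=-1$ and $\mu(x)=1$. For this $x$, the operator $P_x$ is invertible on $\g^\lambda\otimes\g^\mu$. Hence $[\g^\lambda,\g^\mu]=0$, which proves~\eqref{eq:roots}.

Conversely, assume~\eqref{eq:roots}. For each pair $(\lambda,\mu)$ with $[\g^\lambda,\g^\mu]\neq0$, choose a linear form $\ell(s_1,s_2)$ such that $\ell(\lambda,\mu)=0$ and $\ell(1,-1)\neq0$. One can take $s_1$ if $\lambda=0$, $s_2$ if $\mu=0$, and $s_2-cs_1$ otherwise. Let $P$ be the product of these forms, raised to the power $(\dim\g)^2$. For $x\in\h$, the operator $P_x$ vanishes on $\g^\lambda\otimes\g^\mu$ for all these pairs. So $P[y,y';x]=0$ for all $y,y'\in\g$ and $x\in\h$. The conjugates of $\h$ under automorphisms have a Zariski dense union in $\g$~\cite[Chapter VII, \S3]{Bo}. Hence this equality holds for all $x\in\g$, and Lemma~\ref{lem:P} gives $O\notin\var(\g)$.

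In a semisimple algebra, opposite root spaces have a nonzero bracket. So~\eqref{eq:roots} fails.
\end{proof}

\subsection{The Specht property for differential identities}

\begin{pro}\label{pro:specht}
Let $c\geq1$, and let $P$ be homogeneous of degree $m$ with $P(1,-1)\neq0$. Let $\VV$ be the variety of Lie algebras $L$ that satisfy $[L,L]^{c}=0$ and $P[y,y';x]=0$. Then $\VV^D$ is Specht.
\end{pro}

\begin{proof}
The variety $\VV^D$ is finitely based. Let $F$ be its free algebra and let $N=[F,F]$. Then
\[
F\supseteq N^1\supseteq N^2\supseteq\cdots\supseteq N^c=0
\]
is a series of $T$-ideals. Proposition~\ref{pro:layer} applies to $F\supseteq N$ with $d=1$. By Remark~\ref{rk:modular}, it suffices to show that it also applies to each $N^j\supseteq N^{j+1}$. We prove, by induction on $j$, that
\begin{equation}\label{eq:bounded}
N^j=(N^j)_{\leq j(m+2)}+[N^j,F].
\end{equation}
For $j=1$, this holds because $N$ is spanned by left normed brackets of at least two letters.

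Let $j\geq2$, and let $\equiv$ denote congruence modulo $[N^j,F]$. Note that $N^{j+1}\subseteq[N^j,F]$. For $a\in N^{j-1}$, $b\in N$ and $u,u'\in F$, the Jacobi identity gives
\begin{equation}\label{eq:parts}
[a,[b,u]]\equiv-[[a,u],b],\qquad [[a,u,u'],b]\equiv[[a,u',u],b].
\end{equation}
The first congruence yields
\[
0=P[a,b;u]\equiv P(1,-1)\,[[a,u^m],b].
\]
By the second, $[[a,u_1,\ldots,u_m],b]$ is symmetric in the $u_i$ modulo $[N^j,F]$. Polarizing in $u$, we obtain
\begin{equation}\label{eq:tail}
[[a,u_1,\ldots,u_m],b]\equiv0,\qquad a\in N^{j-1},\ b\in N,\ u_i\in F.
\end{equation}

By the induction hypothesis, $N^j=[N^{j-1},N]$ is spanned by the elements
\[
\big[[a,y_1,\ldots,y_k],[b,y'_1,\ldots,y'_l]\big]\equiv(-1)^l\big[[a,y_1,\ldots,y_k,y'_l,\ldots,y'_1],b\big].
\]
Here $a\in N^{j-1}$ has degree at most $(j-1)(m+2)$, the element $b\in N$ has degree two, and the $y_i,y'_i$ are letters. If $k+l\geq m$, then such an element is congruent to zero by Eq.~\eqref{eq:tail}. Otherwise its degree is at most $j(m+2)$. This proves Eq.~\eqref{eq:bounded}.
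\end{proof}

Recall that the {\bf multiplication algebra} of a Lie algebra $L$ is the unital associative algebra generated by $\ad(L)$.

\begin{thm}\label{thm:main}
Let $\VV$ be a variety of Lie algebras. Suppose that either $[L,L]^c=0$ for some $c$ and all $L\in\VV$, or $\VV$ is generated by a finitely generated Lie algebra whose multiplication algebra is a PI algebra. Then the following conditions are equivalent.
\begin{enumerate}
\item\label{it:a} The variety $\VV^D$ is Specht.
\item\label{it:b} Every finite-dimensional $L\in\VV$, with any derivation, is finitely based.
\item\label{it:c} The oscillator algebra $O$ does not lie in $\VV$.
\item\label{it:d} The variety $\VV$ satisfies an identity $P[y,y';x]=0$ with $P(1,-1)\neq0$.
\end{enumerate}
If $\VV=\var(\g)$ with $\g$ finite-dimensional, then they are equivalent to condition~\eqref{eq:roots} for $\g$ over the algebraic closure of $\bfk$.
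\end{thm}

\begin{proof}
Clearly \eqref{it:a} implies \eqref{it:b}. By Theorem~\ref{thm:nfb}, \eqref{it:b} implies \eqref{it:c}. By Lemma~\ref{lem:P}, \eqref{it:c} and \eqref{it:d} are equivalent. The last statement is Proposition~\ref{pro:roots}.

Assume \eqref{it:c} and \eqref{it:d}. Under the first hypothesis on $\VV$, Proposition~\ref{pro:specht} gives \eqref{it:a}. So it is enough to deduce the first hypothesis from the second.

Let $\VV=\var(L)$, where $L$ is finitely generated and its multiplication algebra $R$ is PI. Then $R$ is a finitely generated PI algebra over a field. Hence its simple modules are finite-dimensional~\cite{Ro}, and its Jacobson radical is nilpotent by the Razmyslov--Kemer--Braun theorem~\cite{Bra}. On a simple $R$-module, $L$ acts irreducibly, so its image is a finite-dimensional reductive Lie algebra. The derived algebra of this image is semisimple and lies in $\VV$. It is zero by \eqref{it:c} and Proposition~\ref{pro:roots}. Thus $\ad([L,L])$ annihilates all simple $R$-modules, and so lies in the radical of $R$. Therefore $[L,L]$ is nilpotent, as required.
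\end{proof}

\begin{ex}\label{ex:family}
\begin{enumerate}
\item The algebra $O$ is not metabelian. By Theorem~\ref{thm:main}, every metabelian Lie algebra with a derivation is finitely based. This includes all solvable Lie algebras of dimension at most three. On the other hand, $O$ is centre-by-metabelian.
\item For $c\in\bfk$, let $O_c$ have the basis $h,e_+,e_-,z$ and the nonzero brackets
\[
[e_+,h]=e_+,\quad [e_-,h]=c\,e_-,\quad [z,h]=(1+c)z,\quad [e_+,e_-]=z.
\]
Then $O_{-1}=O$, and $O_0$ is metabelian. For $c\neq0,-1$, the line $\bfk h$ is a Cartan subalgebra and condition~\eqref{eq:roots} holds. Hence $\var(O_c)^D$ is Specht if and only if $c\neq-1$.
\item If $\g$ is finite-dimensional and not solvable, then $O\in\var(\g)$ by Levi's theorem and Proposition~\ref{pro:roots}. So $\var(\g)^D$ is not Specht. In fact, $\g\oplus O$ has the same ordinary identities as $\g$, and with the derivation $\ad(e_+)$ it is not finitely based, by Corollary~\ref{cor:abelian}.
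\end{enumerate}
\end{ex}

\begin{rmk}\label{rk:other}
Theorem~\ref{thm:main} also holds for Lie algebras with an automorphism $\sigma$, where $\sigma^{\pm1}$ may occur in the identities. For the negative part, equip $O$ and $T_n$ with $\sigma=\exp D$. Since $\sigma^{\pm1}=\mathrm{id}\pm D$ on these algebras, the two kinds of identities translate into each other without changing degrees. For the positive part, take the letters to be $\sigma^kx_i$, $k\in\mathbb{Z}$, and let $\xi_i$ act by $x_i\mapsto\sigma x_i$. The polynomial rings in Lemma~\ref{lem:higman} are replaced by Laurent polynomial rings. The lemma remains true, because a subsystem is then determined by its intersection with the polynomial part. The rest of the proof is unchanged.
\end{rmk}

\subsection{A limit variety}

For a differential Lie algebra $(L,D)$, put
\[
N(L):=[L,L]+D(L),\qquad C(L):=[N(L),N(L)]+D(N(L)).
\]
Let $\UU$ be the variety of those $(L,D)$ for which $D^2=0$ and $C(L)$ is central. It is finitely based, since $N(L)$ is spanned by the values of $[x_1,x_2]$ and $Dx_1$. It contains $(O,\ad(e_+))$, for which $N(O)=\bfk e_+\oplus\bfk e_-\oplus\bfk z$ and $C(O)=\bfk z$.

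Let $(L,D)\in\UU$, and write $N=N(L)$ and $C=C(L)$. Then $D(C)=0$. For $a,b\in N$ and $x,y\in L$, the Jacobi identity and the Leibniz rule give
\begin{gather}
[[a,x],b]=-[a,[b,x]],\qquad D[a,x]=[a,Dx],\label{eq:U1}\\
[a,x,y]\equiv[a,y,x],\qquad [Dx,y]\equiv[Dy,x]\pmod{C}.\label{eq:U2}
\end{gather}

\begin{lem}\label{lem:limit}
Let $g$ be a multilinear differential polynomial that is not an identity of $(O,\ad(e_+))$. There is $k\geq0$ such that every $(L,D)\in\UU$ satisfying $g$ also satisfies
\begin{equation}\label{eq:kill}
[[a,y_1,\ldots,y_k],Dy_{k+1}]=0,\qquad a\in N(L),\ y_i\in L.
\end{equation}
\end{lem}

\begin{proof}
Let $m$ be the degree of $g$. If $m=1$, then $g$ reduces in $\UU$ to $\gamma_0x_1+\gamma_1Dx_1$, with $(\gamma_0,\gamma_1)\neq(0,0)$. This implies $D=0$, and we take $k=0$.

Let $m\geq2$. Choose basis elements of $O$ on which $g$ is nonzero. None of them is $z$, and the set $S$ of variables with values $e_\pm$ has at most two elements. In an algebra of $\UU$, replace the variables in $S$ by elements $a,b$ of $N$, and the other variables by $x$. The monomials containing $Da$ or $Db$ vanish, since these elements are central. By Eq.~\eqref{eq:U1} and $N^3=0$, the value of $g$ is
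\[
\begin{array}{ll}
\alpha\,[Dx,x^{m-1}]+\beta\,[[Dx,x^{m-2}],Dx] & \text{if } |S|=0,\\[2pt]
\alpha\,[a,x^{m-1}]+\beta\,[[a,x^{m-2}],Dx] & \text{if } |S|=1,\\[2pt]
\alpha\,[[a,x^{m-2}],b] & \text{if } |S|=2,
\end{array}
\]
where $\alpha$ and $\beta$ depend only on $g$ and $S$. The chosen substitution in $O$ is of this kind, and $[[Dh,h^{m-2}],Dh]=0$. Hence $\alpha\neq0$ in the first and third cases, and $(\alpha,\beta)\neq(0,0)$ in the second.

Now let $(L,D)\in\UU$ satisfy $g$. In the first case, bracket the displayed expression with $a\in N$ and use Eq.~\eqref{eq:U1}. In the second, bracket it with $Dx$ if $\alpha\neq0$, and leave it unchanged otherwise. In the third, put $b=Dx$. In each case we get $[[a,x^k],Dx]=0$ for all $a\in N$ and $x\in L$, with $k=m-1$ or $k=m-2$.

Finally, Eq.~\eqref{eq:U1} gives
\[
[[a,y_1,\ldots,y_k],Dy_{k+1}]=(-1)^k[a,[Dy_{k+1},y_k,\ldots,y_1]].
\]
By Eq.~\eqref{eq:U2}, this is symmetric in $y_1,\ldots,y_{k+1}$. So Eq.~\eqref{eq:kill} follows by polarization.
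\end{proof}

\begin{thm}\label{thm:limit}
A subvariety of $\UU$ is Specht if and only if it does not contain $(O,\ad(e_+))$. In particular, $\var(O,\ad(e_+))$ is a limit variety.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:nfb}, a variety that contains $(O,\ad(e_+))$ is not Specht. For the converse, let $g$ and $k$ be as in Lemma~\ref{lem:limit}, and let $F$ be the free algebra of the subvariety of $\UU$ defined by $g$. This subvariety is finitely based. So we need to prove the ascending chain condition for the $T$-ideals of $F$.

Put $N=N(F)$ and $C=C(F)$. The quotient $N/C$ is spanned by the elements $[a,x_{i_1},\ldots,x_{i_l}]$, where $a$ is of the form $[x_i,x_j]$ or $Dx_i$. Hence Proposition~\ref{pro:layer} applies to $F\supseteq N$ and to $N\supseteq C$. It remains to treat the $T$-ideals contained in $C$.

By Eq.~\eqref{eq:U1}, in degrees at least three $C$ is spanned by ordinary Lie monomials and by the elements
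\[
[[a,x_{i_1},\ldots,x_{i_l}],Dx_j],
\]
with $a$ as above. In degrees at least $k+3$ we have $l\geq k$, so these last elements vanish by Lemma~\ref{lem:limit}. Thus, in those degrees, every element of $C$ is represented by an ordinary Lie polynomial.

Let $I_1\subseteq I_2\subseteq\cdots$ be $T$-ideals contained in $C$. The Lie algebras $F/I_s$ are centre-by-metabelian. Every variety of such Lie algebras is finitely based in characteristic different from two~\cite{BV}. So the ordinary identities of $F/I_s$ stabilize as $s$ grows. Hence the multilinear components of $I_s$ of degree at least $k+3$ stabilize, all at the same stage. The multilinear components of $F$ in the finitely many smaller degrees are finite-dimensional, because $D^2=0$. Therefore the chain stabilizes.

A proper subvariety of $\var(O,\ad(e_+))$ lies in $\UU$ and does not contain $(O,\ad(e_+))$. Together with Theorem~\ref{thm:nfb}, this proves the last statement.
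\end{proof}

\section{Independent differential identities of Jordan algebras via exterior algebras}\label{s:jordan}

In this section, we adapt the algebras $T_n$ to Jordan algebras, with an exterior algebra in place of the truncated polynomial algebra. The construction is a central extension of the classical example of a solvable Jordan algebra that is not nilpotent; see~\cite{ZSSS}. Recall that a {\bf Jordan algebra} is a commutative algebra satisfying $(X^2\cdot Y)\cdot X=X^2\cdot(Y\cdot X)$.

Let $n$ be a positive multiple of $4$, and let $U$ be a vector space of dimension $n$. Let $\Lambda$ be the exterior algebra of a second copy of $U$, with the product written by juxtaposition. Denote by $\bar u\in\Lambda^1$ the copy of $u\in U$. Fix a nonzero linear form $\int$ on $\Lambda$ that vanishes on $\Lambda^a$ for $a<n$. Define a bilinear form on $\Lambda$ by
\[
B(p,q):=s(a)\int pq,\qquad p\in\Lambda^a,\ q\in\Lambda,\qquad\text{where } s(a)=(-1)^{a(a+1)/2}.
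\]

\begin{pro}\label{pro:jordan}
Define a commutative product on $J_n=U\oplus\Lambda\oplus\bfk z$ by
\[
U\cdot U=0,\qquad z\cdot J_n=0,\qquad p\cdot u=p\bar u,\qquad p\cdot q=B(p,q)z,\qquad u\in U,\ p,q\in\Lambda.
\]
Then $J_n$ is a Jordan algebra. The linear map $D$ given by $Du=\bar u$, $Dp=(\int p)z$ and $Dz=0$ is a derivation of $J_n$.
\end{pro}

\begin{proof}
If $a+b=n$, then $s(a)s(b)(-1)^{ab}=s(n)=1$. So $B$ is symmetric, and the product is well defined. For $u,w\in U$ and $p,q\in\Lambda$, we have
\[
B(p\bar u\bar w,q)=-B(p,q\bar u\bar w),\qquad B(p\bar u,q\bar w)=-B(p\bar w,q\bar u).
\]
The first equality holds because $s(a+2)=-s(a)$, and the second because $\bar u$ and $\bar w$ are of degree one. Together with the symmetry of $B$, they give
\begin{equation}\label{eq:B}
B(p\bar u\bar w,p)=0,\qquad B(p\bar u,p\bar w)=0,\qquad B(p\bar u,q\bar u)=0.
\end{equation}
Let $X\equiv u+p$ and $Y\equiv w+q$ modulo $\bfk z$. Then $X^2\equiv2p\bar u$ and $Y\cdot X\equiv q\bar u+p\bar w$. Hence, by Eq.~\eqref{eq:B},
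\begin{align*}
(X^2\cdot Y)\cdot X&=2p\bar u\bar w\bar u+2B(p\bar u\bar w,p)z=0,\\
X^2\cdot(Y\cdot X)&=2B(p\bar u,q\bar u+p\bar w)z=0.
\end{align*}
So $J_n$ is a Jordan algebra.

We check the Leibniz rule. For $u,w\in U$, we have $Du\cdot w+u\cdot Dw=\bar u\bar w+\bar w\bar u=0$. For $p\in\Lambda$ and $u\in U$, we have
\[
Dp\cdot u+p\cdot Du=B(p,\bar u)z=s(n-1)\Big(\int p\bar u\Big)z=D(p\cdot u),
\]
since $s(n-1)=1$. For two elements of $\Lambda$, and for products with $z$, both sides of the rule are zero.
\end{proof}

\begin{thm}\label{thm:jordan}
The identities
\[
g_m:=\big(\cdots((Dx_1\cdot x_2)\cdot x_3)\cdots x_{m-1}\big)\cdot Dx_m=0,\qquad m=4,8,12,\ldots,
\]
are independent in the variety of Jordan algebras with a derivation. In particular, they define a variety that is not finitely based.
\end{thm}

\begin{proof}
Evaluate $g_m$ on elements $x_i\in J_n$, and let $u_i$ be the component of $x_i$ in $U$. Modulo $\bfk z$, we have $Dx_m\equiv\bar u_m$, and the first factor of $g_m$ is congruent to $\bar u_1\cdots\bar u_{m-1}$. Hence
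\[
g_m=s(m-1)\Big(\int\bar u_1\cdots\bar u_m\Big)z.
\]
This vanishes identically if $m\neq n$. If $m=n$, then it is nonzero when the $u_i$ form a basis of $U$. Thus $J_n$ satisfies every $g_m$ except $g_n$.
\end{proof}

\end{document}
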